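\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
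\newcommand{\gr}{\operatorname{gr}}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Symplectic Hilbert series and normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig and Seaton conjectured that, for every unitary representation of a compact Lie group, the Laurent coefficients of the Hilbert series of the symplectic quotient satisfy a fixed infinite sequence of linear constraints. We prove that the constraints hold if and only if the algebra of regular functions on the quotient is normal, and that the first constraint to fail is determined by the codimension of the non-normal locus. The normalization always has symplectic singularities. We establish normality, and with it the conjecture, for all $1$-large representations. In general the conjecture is false. We compute the Hilbert series of a counterexample of the least possible dimension, and deduce that only the first constraint is universally valid. A second counterexample, for $\SU_5$, shows that $1$-large cannot be weakened to $0$-large. Both examples also disprove a conjecture of Herbig, Schwarz and Seaton.
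\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:Intro}

Consider a compact Lie group $K$ acting unitarily on a finite-dimensional complex vector space $V$. The quadratic moment map of this action has the zero set
\[
    Z=\{v\in V \mid \langle \xi v,v\rangle=0 \text{ for all } \xi\in\mathfrak k\},
\]
and $M_0=Z/K$ is the \emph{symplectic quotient}. Its graded algebra $\R[M_0]$ of regular functions consists of the restrictions to $Z$ of the $K$-invariant real polynomials on $V$. We put $A:=\R[M_0]\otimes_\R\C$. The Krull dimension of $A$ is the dimension $d$ of the semialgebraic set $M_0$, so the Hilbert series has a Laurent expansion
\begin{equation}
\label{eq:Laurent}
    \Hilb_{\R[M_0]}(t)=\Hilb_A(t)=\sum_{i\ge 0}\frac{\gamma_i}{(1-t)^{d-i}}.
\end{equation}

\begin{definition}[\cite{HerbigSeaton,HHS}]
A rational function with an expansion of the form \eqref{eq:Laurent} is \emph{symplectic of order $d$} (at $t=1$) if for every $m\ge 1$
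\begin{equation}
\tag{$\mathrm S_m$}\label{Sm}
    \sum_{k=0}^{m-1}(-1)^k\binom{m-1}{k}\gamma_{m+k}=0.
\end{equation}
\end{definition}

The first two constraints are $\gamma_1=0$ and $\gamma_2=\gamma_3$. Herbig, Herden and Seaton \cite[Corollary 1.7]{HHS} showed that a rational function $\psi$ is symplectic of order $d$ exactly when
\begin{equation}
\label{eq:Functional}
    \psi(t^{-1})=(-t)^d\,\psi(t),
\end{equation}
and they used this to prove the following conjecture for tori \cite[Theorem 1.3]{HHS}.

\begin{conjecture}[\cite{HerbigSeaton}]
\label{conj:HS}
For every unitary representation of a compact Lie group, $\Hilb_{\R[M_0]}(t)$ is symplectic of order $d$.
\end{conjecture}

To describe the later work, let $G=K_\C$ and let $V_{(r)}$ be the set of points of $V$ whose isotropy group in $G$ has dimension $r$. The module $V$ is \emph{$k$-modular} if $\operatorname{codim}V_{(r)}\ge r+k$ for all $r\ge1$. It is \emph{$k$-large} if in addition the principal isotropy groups are finite and the preimage of the principal stratum of $V\git G$ has a complement of codimension at least $k$. The last requirement is automatic for $k\le1$. A variety has \emph{symplectic singularities} if it is normal and its smooth locus carries a symplectic form that extends regularly to a resolution \cite{Beauville}.

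Herbig, Schwarz and Seaton \cite{HSS20} made the stronger conjecture that $\Spec A$ always has symplectic singularities and that $A$ is Gorenstein with a-invariant $-d$. They proved this for $3$-large $V$, for $K^0$ a torus and for $K=\SU_2$. In \cite{HSS24} they treated further families, among them the $1$-large classical representations of the classical groups. The $2$-large case is covered by a theorem of Fu and Liu \cite{FuLiu}. As far as we know, both conjectures have remained open in general, and even for $1$-large $V$. We show that they are false.

\begin{theorem}
\label{thm:Counter}
There is a unitary representation of $\Sp^1\times\U_2\times\U_3$ on $\C^{17}$ with $d=4$ and
\begin{equation}
\label{eq:Series}
    \Hilb_{\R[M_0]}(t)=
    \frac{1+t^4+2t^7-2t^{11}-t^{14}-t^{18}}{(1-t^2)^2(1-t^4)(1-t^7)^2}
    -\frac{t^2}{(1-t^2)(1-t^4)}.
\end{equation}
Here $\gamma_3-\gamma_2=1/8$, so Conjecture \ref{conj:HS} fails. There is no counterexample with $d<4$.
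\end{theorem}

The cause of failure can be described for an arbitrary representation. To begin with, both conjectures become true after normalization.

\begin{proposition}
\label{prop:Normalization}
For all $K$ and $V$, the algebra $A$ is a domain that is regular in codimension one. Its normalization $\wt A$ is Gorenstein with a-invariant $-d$, and $\Spec\wt A$ has symplectic singularities. In particular, $\Hilb_{\wt A}(t)$ is symplectic of order $d$.
\end{proposition}

A Hilbert series does not usually detect normality. For symplectic quotients it does, and it also gives the dimension of the non-normal locus.

\begin{theorem}
\label{thm:Criterion}
If $A$ is not normal, then the non-normal locus of $\Spec A$ has even codimension $2c\ge2$. The series $\Hilb_{\R[M_0]}(t)$ satisfies $(\mathrm S_1),\dots,(\mathrm S_c)$ and violates $(\mathrm S_{c+1})$.
\end{theorem}

By Serre's criterion, a Cohen-Macaulay domain that is regular in codimension one is normal. Hence the two conjectures are equivalent for each single representation.

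\begin{corollary}
\label{cor:Equivalent}
For all $K$ and $V$, the following are equivalent:
\begin{enumerate}
\item $\Hilb_{\R[M_0]}(t)$ is symplectic of order $d$,
\item $A$ is normal,
\item $A$ is Cohen-Macaulay,
\item $A$ is Gorenstein with a-invariant $-d$,
\item $\Spec A$ has symplectic singularities.
\end{enumerate}
\end{corollary}

We can also decide each constraint separately.

\begin{corollary}
\label{cor:EachConstraint}
The constraint $(\mathrm S_1)$ holds for every unitary representation of a compact Lie group. For each $m\ge2$ there is such a representation that violates \eqref{Sm}.
\end{corollary}

It remains to ask when $A$ is normal. Our last two results find the exact threshold on the scale of $k$-large representations. Let $\mu\colon V\oplus V^*\to\fg^*$ be the complex moment map.

\begin{theorem}
\label{thm:Large}
If $V$ is $1$-modular, then $\mu^{-1}(0)\git G$ is a normal variety with symplectic singularities. If $V$ is $1$-large, then all statements of Corollary \ref{cor:Equivalent} hold.
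\end{theorem}

\begin{theorem}
\label{thm:SU5}
The representation $2\,\Lambda^2(\C^5)^*\oplus 2\,\C^5$ of $\SU_5$ is $0$-large, and all statements of Corollary \ref{cor:Equivalent} fail for it.
\end{theorem}

Thus Conjecture \ref{conj:HS} can fail even when the group is simple, the general orbit is closed with finite isotropy, and the components of the moment map form a regular sequence.

The paper is arranged as follows. Section \ref{sec:Normalization} sets up the local structure of the quotient and proves Proposition \ref{prop:Normalization}. Theorem \ref{thm:Criterion} is derived in Section \ref{sec:Criterion} from a self-duality of $\wt A/A$, and Theorem \ref{thm:Large} is proved by induction in Section \ref{sec:Large}. The computation of \eqref{eq:Series} in Section \ref{sec:Counter} uses only classical invariant theory and can be read first. Section \ref{sec:Constraints} deduces Corollary \ref{cor:EachConstraint}, and Section \ref{sec:SU5} contains the calculations for Theorem \ref{thm:SU5}. For the standard facts of invariant theory used below we refer to \cite{PopovVinberg}.


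\section{Proof of Proposition \ref{prop:Normalization}}
\label{sec:Normalization}

Let $G$ be a complex reductive group and $(W,\omega)$ any symplectic $G$-module, with moment map $\mu(x)(\xi)=\frac12\omega(\xi x,x)$. We write $N_W$ for the scheme $\mu^{-1}(0)$ and
\[
    \pi\colon N_W\to W\red G:=N_W\git G
\]
for the quotient map. The points of $W\red G$ correspond to closed orbits. Sorting them by the conjugacy class of the isotropy group gives finitely many locally closed strata \cite{Luna}. A \emph{leaf} is a connected component of a stratum. Leaves and their closures are given the reduced structure, and they are stable under the scaling action of $\C^\times$.

The next two lemmas are versions of known results, see \cite{CB,HSS20} and \cite[Section 2.3]{Losev}. We include proofs because we need their precise form. Let $x\in N_W$ have a closed orbit and put $H=G_x$. The space $\fg x$ is isotropic and $\ker d\mu_x=(\fg x)^\perp$. As $H$ is reductive, there are $H$-stable decompositions $\fg=\fh\oplus\fm$ and
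\begin{equation}
\label{eq:Decomposition}
    W=\fg x\oplus P\oplus F\oplus E,\qquad (\fg x)^\perp=\fg x\oplus F\oplus E,
\end{equation}
where $H$ acts trivially on $F$, $E^H=0$, and $P$ is isotropic and orthogonal to $F\oplus E$. Both $F$ and $E$ are symplectic.

\begin{lemma}
\label{lem:Slice}
The point $x$ has an $H$-stable affine open neighborhood $U$ in the scheme $N_W\cap(x+P+F+E)$ such that the maps
\[
    N_W\longleftarrow G\times_HU\longrightarrow G\times_H(F\times N_E),
\]
induced by the action and by the projection to $F\oplus E$, are base changes of \'etale maps
\begin{equation}
\label{eq:Model}
    W\red G\longleftarrow U\git H\longrightarrow F\times (E\red H).
\end{equation}
\end{lemma}

\begin{proof}
The affine space $x+P+F+E$ is an \'etale slice at $x$ in the sense of Luna. For $p\in P$, $w\in F\oplus E$ and $\xi\in\fh$ we have $\mu(x+p+w)(\xi)=\frac12\omega(\xi w,w)$. The differential at $x$ of the $\fm^*$-component of $\mu$ vanishes on $F\oplus E$ and maps $P$ isomorphically to $\fm^*$. So the zero scheme of this component in the slice is smooth at $x$, and its projection to $F\oplus E$ is \'etale at $x$. The remaining components of $\mu$ cut out in it the preimage of $F\times N_E$. Now apply the slice theorem and the fundamental lemma of \cite{Luna}.
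\end{proof}

We call \eqref{eq:Model} the \emph{local model} at $x$.

\begin{lemma}
\label{lem:Leaves}
Let $L$ be the leaf through $\pi(x)$, and let $\Sigma$ be the union of the closed orbits over $L$.
\begin{enumerate}
\item In the local model, $L$ corresponds to $F\times\{0\}$ and $\Sigma$ to $G\times_HF$. Both are smooth, and $\omega|_\Sigma$ is the pullback of a symplectic form $\omega_L$ on $L$.
\item Let $Y$ be the closure of a leaf $L'$, with $\pi(x)\in Y$. Near $\pi(x)$ it corresponds to $F\times C$, where $C$ is a closed union of leaves of $E\red H$. Moreover, $Y$ is a union of leaves, and $Y\smallsetminus L'$ has codimension at least two in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper closed subgroup of an algebraic group is not isomorphic to it. So the closed orbits of type $H$ in $F\times N_E$ are the points of $F$, and $T_x\Sigma=\fg x\oplus F$. The closed invariant form $\omega|_\Sigma$ has kernel $\fg x$ at $x$. This holds at every point of $\Sigma$, and (1) follows.

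For the same reason, every stratum of $W\red G$ corresponds to a set whose connected components have the form $F\times L''$, with $L''$ a leaf of $E\red H$. These components are cones, so they meet any small star-shaped neighborhood of the origin in connected sets. Therefore $L'$ corresponds near $\pi(x)$ to a union of them, and $Y$ to $F\times C$ with $C$ a union of closures of leaves. In particular $Y\cap L$ is open and closed in $L$, so $Y$ is a union of leaves. The same then holds for $C$. The last claim follows because all leaves have even dimension.
\end{proof}

The following lemma has well-known counterparts for nilpotent orbits \cite{Panyushev} and quiver varieties \cite{BellamySchedler}. Its proof tests the regularity of a form after a surjective pullback, a device familiar from \cite{HuberJoerder}.

\begin{lemma}
\label{lem:LeafClosure}
Let $L$ be a leaf of dimension $e$ with closure $Y$. The normalization $\wt Y$ has symplectic singularities, which are in particular rational. Its coordinate ring is $\C[L]$, and this ring is Gorenstein with a-invariant $-e$.
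\end{lemma}

\begin{proof}
The complement of $L$ in $\wt Y$ has codimension at least two. Hence $\C[\wt Y]=\C[L]$, and $\omega_L$ extends to a symplectic form on the smooth locus of $\wt Y$. Take a resolution $X\to\wt Y$ that is an isomorphism over $L$. Let $\Gamma$ be the closure in $\pi^{-1}(Y)\times_YX$ of the graph of $\pi\colon\Sigma\to L$. The projection from this fiber product to $X$ is a good quotient by $G$, being a base change of one. Therefore the image of $\Gamma$ is closed, and so it is all of $X$.

Resolving $\Gamma$, we get a surjection $f\colon\Gamma'\to X$ of smooth varieties that is dominant on each component. The form $f^*\omega_L$ is regular, since it is the pullback of $\omega$ under $\Gamma'\to W$. Every prime divisor of $X$ is dominated by a component of its preimage. At a general point of that component, $f$ is given in suitable analytic coordinates by $z\mapsto(z_1^r,z_2,\dots,z_e)$ with $r\ge1$, both divisors being defined by the first coordinate. A pole of $\omega_L$ along the divisor would give $f^*\omega_L$ a pole of order at least $r-(r-1)=1$. So $\omega_L$ is regular on $X$.

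By \cite[Proposition 1.3]{Beauville}, symplectic singularities are rational and Gorenstein. The canonical module of $\C[L]$ is generated by $\omega_L^{e/2}$. This generator has degree $e$, because $\omega$ has degree $2$.
\end{proof}

Now take $G=K_\C$ and $W=V\otimes_\R\C\cong V\oplus V^*$. Since $\R[V]^K\otimes_\R\C=\C[W]^G$, the variety $\Spec A$ is the Zariski closure of $\pi(Z)$ in $W\red G$.

\begin{lemma}
\label{lem:Real}
$\Spec A$ is the closure of a leaf of dimension $d=2\dim V\git G$.
\end{lemma}

\begin{proof}
By Kempf-Ness theory \cite{SchwarzTopology}, $M_0\to V\git G$ is a homeomorphism, and a point $v\in Z$ has a closed orbit in $V$ with isotropy group $(K_v)_\C$. The same is true of its orbit in $W$, since real points of $W$ are minimal vectors. The principal stratum of $V\git G$ thus gives a connected, open and dense subset of $M_0$ that is mapped into one leaf $L$. Hence $\Spec A\subset\overline L$.

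Near a point $Kv$ of this subset the orbit type is constant. By \cite{SjamaarLerman}, $M_0$ is there a manifold modeled on the $K_v$-fixed subspace of the real symplectic slice $(\mathfrak kv)^\perp/\mathfrak kv$. The complexification of this subspace is $F$. So $\dim L=d=\dim A$, and $\Spec A=\overline L$ because $\overline L$ is irreducible.
\end{proof}

Lemmas \ref{lem:Leaves}, \ref{lem:LeafClosure} and \ref{lem:Real} give the assertions of Proposition \ref{prop:Normalization} about $A$ and $\wt A$. A Gorenstein algebra of dimension $d$ and a-invariant $-d$ has a Hilbert series satisfying \eqref{eq:Functional}, see \cite[Section 4.4]{BrunsHerzog}. This completes the proof.


\section{Proof of Theorem \ref{thm:Criterion}}
\label{sec:Criterion}

The argument applies to the closure $Y=\Spec A$ of any $d$-dimensional leaf of any $W\red G$. Suppose that $Q:=\wt A/A$ is nonzero, and let $\cQ$ be the associated sheaf. Its support is the non-normal locus. By Lemma \ref{lem:Leaves} this is a union of leaves, so its dimension is $e=d-2c$ with $c\ge1$. We have
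\begin{equation}
\label{eq:Q}
    \Hilb_Q(t)=\frac{q_0}{(1-t)^e}+\frac{q_1}{(1-t)^{e-1}}+\cdots,\qquad q_0>0.
\end{equation}
The main task is to show that $q_1\le0$. We do so by filtering $\cQ$ with self-dual vector bundles. A bilinear form on a $\C^\times$-equivariant bundle has \emph{degree} $l$ if it takes sections of degrees $i$ and $i'$ to a function of degree $i+i'+l$.

\begin{lemma}
\label{lem:SelfDual}
Let $L$ be a leaf of dimension $e\ge2$. Let $\cF$ be a $\C^\times$-equivariant vector bundle on $L$ with a nondegenerate bilinear form of degree $-2k$. Then $M=\Gamma(L,\cF)$ is a finitely generated $\C[L]$-module, and for some $q\ge0$
\[
    \Hilb_M(t)=\frac{q}{(1-t)^e}-\frac{kq}{(1-t)^{e-1}}+\cdots.
\]
\end{lemma}

\begin{proof}
Put $D=\C[L]$. As $L$ has a complement of codimension at least two in the normal variety $\Spec D$, the module $M$ is finitely generated and reflexive, and $\Hom_D(M,D)=\Gamma(L,\cF^*)$. The bilinear form shows that the latter has Hilbert series $t^{-2k}\Hilb_M(t)$. By Lemma \ref{lem:LeafClosure} and graded local duality \cite[Sections 3.6 and 4.4]{BrunsHerzog},
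\[
    \Hilb_M(t^{-1})=t^e\sum_{i\ge0}(-1)^i\Hilb_{\Ext^i_D(M,D)}(t).
\]
The modules with $i>0$ are supported off $L$. Hence $\Hilb_M(t^{-1})-t^{e-2k}\Hilb_M(t)$ has a pole of order at most $e-2$ at $t=1$. Let $q$ and $q'$ be the coefficients of $(1-t)^{-e}$ and $(1-t)^{1-e}$ in $\Hilb_M(t)$. Since $e$ is even, we get $-eq-q'=q'-(e-2k)q$, that is, $q'=-kq$.
\end{proof}

The forms we construct will be nondegenerate for a reason of positivity. By a \emph{definite space} we mean a finite-dimensional complex vector space with a symmetric or skew bilinear form $b$ and an antilinear bijection $\bj$, such that $b(\bj u,\bj v)=\overline{b(u,v)}$ and $b(u,\bj v)$ is a positive definite hermitian form. In particular $b$ is nondegenerate. Tensor products of definite spaces are definite. So are duals, which we identify with the original space by means of $b$. A $\bj$-stable subspace is definite, and this covers symmetric powers. The quotient by a $\bj$-stable subspace is definite when identified with the $b$-orthogonal complement. In each of these constructions, \emph{the new form is determined by the old forms without reference to $\bj$}.

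\begin{lemma}
\label{lem:Quaternion}
Let $(E,\omega)$ be a symplectic module of a reductive group $H$. There is a map $\bj$ making $(E,\omega)$ definite such that $f\mapsto\overline{f\circ\bj^{-1}}$ preserves $\C[E]^H$ and the ideal of every closed union of leaves of $E\red H$.
\end{lemma}

\begin{proof}
A maximal compact subgroup $H_c$ of $H$ lies in a maximal compact subgroup of $\operatorname{Sp}(E)$. So $E$ has an $H_c$-invariant quaternionic hermitian structure inducing $\omega$, and the quaternion unit $\bj$, with a suitable sign, makes $E$ definite. It preserves $\C[E]^{H_c}=\C[E]^H$.

Let $E_0$ be the zero set of the hyperk\"ahler moment map, that is, the set of minimal vectors in $N_E$. By Kempf-Ness theory $E_0$ maps onto $E\red H$, and each $w\in E_0$ has a closed orbit whose isotropy group is the complexification of $(H_c)_w$. The group of unit quaternions preserves $E_0$, commutes with $H_c$ and is connected. Hence $w$ and $\bj w$ lie over the same leaf, which proves the claim about ideals.
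\end{proof}

\begin{lemma}
\label{lem:Filtration}
Let $L$ be an $e$-dimensional leaf in the support of $\cQ$, and let $Y^\circ\subset Y$ be the open set obtained by removing the other leaves of the support. Then $\cQ|_{Y^\circ}$ has a finite $\C^\times$-equivariant filtration whose quotients $\cF_0,\cF_1,\dots$ are vector bundles on $L$, such that $\cF_k$ has a nondegenerate bilinear form of degree $-2k$.
\end{lemma}

\begin{proof}
We work over $Y^\circ$. Let $\Sigma$ be the union of the closed orbits over $L$, let $\cI\subset\cO_{N_W}$ be the ideal of its closure, and let $\cA_k\subset\cO_Y$ be the image of $(\pi_*\cI^k)^G$. In the local model at $x\in\Sigma$, the variety $Y$ becomes $F\times C$. With the reduced graded algebra $B=\C[C]$, Lemma \ref{lem:Leaves} shows that $\cA_k$ becomes $\C[F]\otimes B_{\ge k}$. Thus $\gr_k\cA:=\cA_k/\cA_{k+1}$ is a vector bundle on $L$ with fiber $B_k$ at $\pi(x)$. It also follows that the graded algebra $B$ is, up to isomorphism, locally constant along $L$, hence constant.

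The cone $C$ has dimension $2c>0$. It is normal off its vertex, because $Y^\circ$ is normal off $L$. So the normalization $\wt B$ agrees with $B$ in large degrees. Fix $m$ such that $B_{\ge m}=\wt B_{\ge m}$ and $B_m$ contains a non-zero-divisor. Inside the normalization $\wt\cO_Y$ define
\[
    \wt\cA_k:=\{f\in\wt\cO_Y\mid f\cA_m\subset\cA_{m+k}\},\qquad k\ge0.
\]
This construction commutes with \'etale base change, and by the choice of $m$ it gives $\C[F]\otimes\wt B_{\ge k}$ in the local model. Multiplication therefore defines equivariant inclusions of subbundles
\begin{equation}
\label{eq:Subbundles}
    \gr_k\cA\subset\gr_k\wt\cA\subset(\gr_m\cA)^*\otimes\gr_{m+k}\cA,
\end{equation}
with fibers $B_k\subset\wt B_k\subset\Hom(B_m,B_{m+k})$. The images of the $\wt\cA_k$ form a finite filtration of $\cQ$ with quotients $\cF_k=\gr_k\wt\cA/\gr_k\cA$.

We turn to the forms. Since $N_E$ is defined by quadrics, $\cI/\cI^2$ is a vector bundle on $\Sigma$. Its fiber at $x$ is dual to
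\[
    \ker d\mu_x/T_x\Sigma\cong(T_x\Sigma)^\perp/\fg x\cong E.
\]
The first isomorphism is canonical, so $\omega$ induces a $G$-invariant form on $\cI/\cI^2$. Up to sign, it sends two polynomials vanishing on $\Sigma$ to the restriction of their Poisson bracket, and hence it has degree $-2$. We obtain a form of degree $-2k$ on the bundle $\big(\pi_*\Sym^k(\cI/\cI^2)\big)^G$ over $L$. This bundle surjects onto $\gr_k\cA$. On the fibers at $\pi(x)$ the surjection is the restriction map $\C[E]_k^H\to B_k$, because the projection in Lemma \ref{lem:Slice} has differential the identity on $E$.

By Lemma \ref{lem:Quaternion}, the space $\C[E]_k^H$ is definite and the kernel of the restriction map is $\bj$-stable. As $x$ is arbitrary, the form is nondegenerate on the kernel bundle at every point. Passing to the orthogonal complement gives $\gr_k\cA$ an algebraic form of degree $-2k$ for which each fiber $B_k$ is definite. The right-hand bundle in \eqref{eq:Subbundles} then has a form of degree $2m-2(m+k)=-2k$, again with definite fibers. Finally, $\bj$ acts on $B$ by an antilinear graded ring automorphism, which extends to $\wt B$. So $B_k$ and $\wt B_k$ are $\bj$-stable subspaces of $\Hom(B_m,B_{m+k})$. It follows that $\cF_k$ is isomorphic to the orthogonal complement of $\gr_k\cA$ in $\gr_k\wt\cA$, and the form is nondegenerate there.
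\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
We first check that $q_1\le0$ in \eqref{eq:Q}. If $e=0$, then $Q$ is finite-dimensional and $q_1=-\sum_{k\ge0}k\dim Q_k$. Let $e\ge2$. Off the leaves of dimension less than $e$, the sheaf $\cQ$ is a direct sum of sheaves supported on single $e$-dimensional leaves. We filter each summand by Lemma \ref{lem:Filtration} and take the induced filtration of $Q$. Each of its quotients maps to the corresponding module $\Gamma(L,\cF_k)$ with kernel and cokernel of dimension at most $e-2$. These do not affect $q_1$, so $q_1\le0$ by Lemma \ref{lem:SelfDual}.

Now $\Hilb_A=\Hilb_{\wt A}-\Hilb_Q$, and the first term satisfies every \eqref{Sm}. Expanded as in \eqref{eq:Laurent}, $\Hilb_Q$ has the coefficients $\gamma_i=0$ for $i<2c$, $\gamma_{2c}=q_0$ and $\gamma_{2c+1}=q_1$. Since \eqref{Sm} involves only $\gamma_m,\dots,\gamma_{2m-1}$, it holds for $m\le c$. The left side of $(\mathrm S_{c+1})$ for $\Hilb_Q$ equals $(-1)^c(q_1-cq_0)$, which is not zero.
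\end{proof}


\section{Proof of Theorem \ref{thm:Large}}
\label{sec:Large}

Let $W=V\oplus V^*$, $N=N_W$, $n=\dim V$ and $g=\dim G$. If $V$ is $1$-modular, then $V_{(0)}\ne\emptyset$ and $N$ is a reduced and irreducible complete intersection of dimension $2n-g$ \cite[Proposition 3.2]{HSS20}. In this case $N\git G$ is the closure of a leaf. The general orbit in $N$ has dimension $g$, so
\begin{equation}
\label{eq:DimBound}
    \dim N\git G\le 2(n-g).
\end{equation}
We prove normality by combining an induction over local models with a bound on the null fiber, as Crawley-Boevey \cite{CB} did for quivers. Three lemmas are needed.

Computing the dimension of $\{(\xi,v)\in\fg\times V\mid\xi\ne0,\ \xi v=0\}$ by its two projections, one sees that $V$ is $k$-modular if and only if
\begin{equation}
\label{eq:Modular}
    \dim\{\xi\in\fg\smallsetminus\{0\}\mid\rk_V\xi=\rho\}\le\rho-k
\end{equation}
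for every $\rho$ for which this set is nonempty. In particular, the property passes to reductive subgroups and is unaffected by trivial summands.

\begin{lemma}
\label{lem:Inherit}
Let $V$ be $1$-modular, and let $H$ and $E$ be as in \eqref{eq:Decomposition}. Then $E\cong V'\oplus(V')^*$ as a symplectic module, where $V'$ is a $1$-modular $H$-module.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.10]{HSS20}, $E$ has a Lagrangian submodule $V'$. As $\fg x\cong\fm$ and $P\cong\fm^*$, we have $\rk_V\xi=\rk_{V'}\xi+\rk_\fm\xi$ for $\xi\in\fh$. Let $T\subset\fh\smallsetminus\{0\}$ be a smooth irreducible locally closed set on which $\rk_{V'}=\rho$ and $\rk_\fm=\rho'$ are constant. At $(1,\xi)$, the image of the differential of the action map $G\times T\to\fg$ contains $T_\xi T\subset\fh$ and $[\fm,\xi]\subset\fm$. Hence
\[
    \dim T+\rho'\le\dim GT\le\rho+\rho'-1
\]
by \eqref{eq:Modular}. This proves \eqref{eq:Modular} for $V'$.
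\end{proof}

\begin{lemma}
\label{lem:NullFiber}
The fiber $\pi^{-1}(\pi(0))\subset N$ has dimension at most $n$.
\end{lemma}

\begin{proof}
We use the isotropy argument familiar from quiver varieties. By the Hilbert-Mumford criterion, the fiber is a finite union of sets $GT$. Here $T\subset N$ is smooth and lies in the sum $W^+$ of the positive weight spaces of a one-parameter subgroup. For $x\in T$, the spaces $\fg x$ and $T_xT\subset W^+$ are isotropic. They are orthogonal to each other, since $T_xT\subset\ker d\mu_x$. Thus $G\times T\to W$ has rank at most $n$ everywhere.
\end{proof}

\begin{lemma}
\label{lem:Surface}
For any unitary representation with $d\le2$, the algebra $A$ is normal.
\end{lemma}

\begin{proof}
If $d=0$, then $A=\C$. Otherwise $\C[V]^G$ is normal, graded and one-dimensional, so it is generated by one homogeneous $f$, say of degree $k$. By Kempf-Ness theory $f$ induces a bijection $M_0\to\C$. Choose $v\in Z$ with $f(v)=1$. The line $\C v\subset Z$ meets every $K$-orbit in $Z$, and $\zeta v$ is conjugate to $\zeta'v$ exactly when $\zeta^k=\zeta'^k$. Restriction thus embeds $A$ into the normal algebra $\C[\zeta,\bar\zeta]^{\Z/k}=\C[\zeta^k,\bar\zeta^k,\zeta\bar\zeta]$. The invariants $f$, $\bar f$ and the squared norm show that it is onto.
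\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Large}]
Let $V$ be $1$-modular. By Lemma \ref{lem:LeafClosure}, the first assertion follows once $\C[N]^G$ is normal. We show this by induction on $g$, the case $g=0$ being clear. Normality is preserved by taking invariants of a finite group and by adjoining variables. So we may assume that $G$ is connected and $V^G=0$.

Suppose that $G$ is not semisimple, and let $N'$ be the zero scheme of the moment map of $G'=[G,G]$. By induction $N'\git G'$ has symplectic, hence rational, singularities. By Boutot's theorem \cite{Boutot} the same holds for rational singularities of $N'\git G$, so $R=\C[N']^G$ is Cohen-Macaulay. The components of $\mu$ along the center of $\fg$ belong to $R$. They form a regular sequence on $\C[N']$, and hence on its direct summand $R$. The quotient of $R$ by this sequence is $\C[N]^G$, which is therefore Cohen-Macaulay. It is regular in codimension one by Lemma \ref{lem:Leaves}, and so it is normal.

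Suppose that $G$ is semisimple. Every nonzero point of $N$ has an isotropy group of dimension less than $g$. By Lemmas \ref{lem:Slice} and \ref{lem:Inherit} and induction, $N\git G$ is normal off the vertex. Since $0\in V_{(g)}$, we have $n-g\ge1$.

If $n-g\ge2$, the null fiber has codimension at least two in $N$ by Lemma \ref{lem:NullFiber}. An element of the normalization of $\C[N]^G$ is a regular invariant function on the complement of this fiber. It extends to $N$, because $N$ is Cohen-Macaulay, and so it lies in $\C[N]^G$.

If $n-g=1$, then $\C(V)^G$ has transcendence degree one by Rosenlicht's theorem. It is the fraction field of $\C[V]^G$, as $G$ has no nontrivial characters. Hence $d=2$. By \eqref{eq:DimBound}, the closed subvariety $\Spec A$ is all of $N\git G$, and Lemma \ref{lem:Surface} completes the induction.

Finally, let $V$ be $1$-large. Then $d=2(n-g)$, and \eqref{eq:DimBound} gives $A=\C[N]^G$, as was first shown in \cite{HerbigSchwarz}. So $A$ is normal.
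\end{proof}


\section{Proof of Theorem \ref{thm:Counter}}
\label{sec:Counter}

Let $V$ be the space of quadruples $(p,B_1,B_2,\ell)$ of complex matrices of sizes $2\times1$, $3\times2$, $3\times2$ and $1\times3$. An element $(\tau,g,h)$ of $K=\Sp^1\times\U_2\times\U_3$ acts by
\[
    (p,B_1,B_2,\ell)\mapsto
    \Big(gp,\ \tau hB_1g^{-1},\ \tau^{-1}hB_2g^{-1},\ \frac{\det g}{\det h}\,\ell h^{-1}\Big).
\]
With $s=|\ell|^2$, the equations of $Z$ are
\begin{equation}
\label{eq:Shell}
    \sum_iB_i^*B_i=sI_2+pp^*,\qquad
    \sum_iB_iB_i^*=sI_3+\ell^*\ell,\qquad
    \|B_1\|=\|B_2\|.
\end{equation}
We may view $V$ as a space of quiver representations. The character acting on $\ell$ is chosen so that all solutions of \eqref{eq:Shell} decompose. This is an instance of the splitting on the faces of the cone of semi-invariant weights studied by Derksen and Weyman \cite{DerksenWeyman}, and we verify it directly.

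Taking traces in \eqref{eq:Shell} gives $|p|^2=2s$. Using $\U_2$ and $\U_3$, we arrange that $p=(p_1,0)^t$ and that the first column of $B_i$ is $(b_i,0)^t$ with $b_i\in\C^2$. The first equation gives $|b_1|^2+|b_2|^2=3s$. The upper left $2\times2$ block of $sI_3+\ell^*\ell$ has trace $3s-|\ell_3|^2$. By the second equation this is the sum of the squared norms of the first two rows of $B_1$ and $B_2$, which is at least $3s$. We conclude that
\begin{equation}
\label{eq:Block}
    p=\begin{pmatrix}p_1\\0\end{pmatrix},\qquad
    B_i=\begin{pmatrix}b_i&0\\0&y_i\end{pmatrix},\qquad
    \ell=(\lambda,\,0),
\end{equation}
where $y_i\in\C$ and $\lambda$ is a row of length two satisfying
\begin{equation}
\label{eq:Eliminate}
    \lambda^*\lambda=b_1b_1^*+b_2b_2^*-sI_2.
\end{equation}
We may further assume that $\lambda=(\ell_1,0)$. Write $b_i=(\sqrt2\,\xi_i,\eta_i)^t$. The first two equations in \eqref{eq:Shell} now say that $|p_1|^2=2s$, that the vectors $\xi,\eta,y\in\C^2$ have squared norm $s$, and that $\xi\perp\eta$. Consequently
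\begin{equation}
\label{eq:M}
    M_{ik}:=B_k^*B_i=\diag(u_{ik},v_{ik}),\qquad
    u_{ik}=s\delta_{ik}+\xi_i\bar\xi_k,\qquad v_{ik}=y_i\bar y_k.
\end{equation}
The third equation becomes
\[
    r_1:=|\xi_1|^2=|y_2|^2,\qquad r_2:=|\xi_2|^2=|y_1|^2,
\]
and $s=r_1+r_2$. Let $Z'$ be the set of these normal forms. It meets every orbit in $Z$, so we may regard $A$ as an algebra of functions on $Z'$.

The \emph{net degree} of a monomial in a set of variables is its degree in them minus its degree in their conjugates. The net degree in $\ell$ defines a grading $A=\bigoplus_{j\in\Z}A^{(j)}$. By \emph{weight} we mean the weight for $\tau\in\Sp^1$. Thus $\xi_1,y_1$ have weight $1$ and $\xi_2,y_2$ have weight $-1$. Put
\[
    w_1=\xi_1y_2,\qquad w_2=\xi_2y_1,\qquad
    \Delta=\det(b_1,b_2),\qquad \Omega=p_1^2\,\ell_1\Delta.
\]
We write $f^{[m]}$ for $f^m$ if $m\ge0$ and for $\bar f^{-m}$ if $m<0$, and define
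\[
    R^{(j)}:=\bigoplus_{m+n=j}\C[r_1,r_2]\;\Omega^{[j]}w_1^{[m]}w_2^{[n]}.
\]
The sum is direct, because the phases of $y_1$ and $y_2$ can be varied freely on $Z'$. Each summand is free, because $(r_1,r_2)$ ranges over a quadrant and $|\Omega|^2=8s^5$.

\begin{lemma}
\label{lem:Charged}
For $j\ne0$ we have $A^{(j)}=R^{(j)}$.
\end{lemma}

\begin{proof}
By complex conjugation we may assume $j>0$. A monomial of weight zero that has net degree $j$ in $\xi$ and in $y$ has net degrees $m,n,n,m$ in $\xi_1,\xi_2,y_1,y_2$, with $m+n=j$. By \eqref{eq:M}, and since $3s=u_{11}+u_{22}$, it follows that $R^{(j)}$ is spanned by the products of weight zero of the form
\begin{equation}
\label{eq:Products}
    \Omega^j\,\xi_{i_1}\cdots\xi_{i_j}\,y_{k_1}\cdots y_{k_j}\cdot
    (\text{a monomial in the $u_{ik}$ and $v_{ik}$}).
\end{equation}

Consider the polynomials
\[
    D_i=\ell B_ip,\qquad C_1=-\det(B_1\,|\,B_2p),\qquad C_2=\det(B_2\,|\,B_1p).
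\]
Under $\U_2\times\U_3$, the $D_i$ transform by $\det g/\det h$ and the $C_k$ by its inverse. On $Z'$ we have $D_iC_k=\sqrt2\,\Omega\,\xi_iy_k$. Inserting a word in the $M_{ik}$ in front of $p$ in $D_i$ does not change its character, and multiplies its value by the same word in the $u_{ik}$. Also $\tr M_{ik}=u_{ik}+v_{ik}$ is invariant under $\U_2\times\U_3$. As $j>0$, every product \eqref{eq:Products} of weight zero lies in $A^{(j)}$.

Conversely, restrict an invariant of net degree $j$ in $\ell$ to the linear space \eqref{eq:Block}. The restriction is invariant under $\SU_2$ acting on $b_1,b_2,\lambda^*$. By the first fundamental theorem, it is a linear combination of products of the following factors and their conjugates: $p_1$, the $y_i$, and the hermitian products and determinants of pairs among $b_1,b_2,\lambda^*$. A determinant times a conjugate determinant is a polynomial in hermitian products, so we may assume that no term contains both.

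We may also assume that each term has net degree $j$ in $\lambda$ and is invariant under $\tau$, diagonal $g$ and $h=\diag(\zeta,\zeta,\zeta')$. Its net degrees in $p_1$, $(b_1,b_2)$ and $y$ are then $2j$, $3j$ and $j$. Its net degree in $(b_1,b_2,\lambda^*)$ is $2j$, so it contains exactly $j$ determinants. Pair each factor $b_k^*\lambda^*$ or $\det(b_k,\lambda^*)$ with a factor $\lambda b_i$, which leaves $j$ factors $\lambda b_i$ unpaired. By \eqref{eq:Eliminate}, on $Z'$ a pair of the first kind is a polynomial in the $u_{ik}$, and a pair of the second kind is $\Delta$ times such a polynomial. Since $|p_1|^2=2s$ and $\lambda\lambda^*=s$, the term is a combination of products \eqref{eq:Products} of weight zero.
\end{proof}

With $z=w_1\bar w_2$ we have $R^{(0)}=\C[r_1,r_2,z,\bar z]/(z\bar z-r_1^2r_2^2)$. Let $R^+$ and $R^-$ be the eigenspaces of the $\C$-linear involution $(r_1,r_2,z,\bar z)\mapsto(-r_1,-r_2,\bar z,z)$ of this algebra.

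\begin{lemma}
\label{lem:Neutral}
We have $A^{(0)}=R^+\oplus sR^+$.
\end{lemma}

\begin{proof}
On polynomials of net degree zero in $\ell$, the factor $\det g/\det h$ has no effect. By the first fundamental theorem for $\U_3$ and invariance under the center of $\U_2$, such an invariant is a polynomial in $s$ and the entries of $M_{ik}$, $B_k^*\ell^*\ell B_i$ and $pp^*$. On $Z$, all of these are polynomials in the entries of the $M_{ik}$, by \eqref{eq:Shell}. After averaging, $A^{(0)}$ consists of the conjugation invariants of weight zero of the four matrices $M_{ik}$.

The restrictions of conjugation invariants to diagonal matrices are symmetric under the interchange of $u$ and $v$. Every symmetric polynomial occurs, since the symmetric polynomials are generated by the $u_{ik}+v_{ik}=\tr M_{ik}$ and the
\[
    (u_{ik}-v_{ik})(u_{i'k'}-v_{i'k'})=2\tr(M_{ik}M_{i'k'})-\tr M_{ik}\tr M_{i'k'}.
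\]
The algebra of all polynomials of weight zero in $u$ and $v$ has the following symmetric and antisymmetric generators, listed with their values on $Z'$:
\begin{align*}
    u_{ii}+v_{ii}&=2s, & u_{ii}-v_{ii}&=2r_i,\\
    u_{12}u_{21}+v_{12}v_{21}&=2r_1r_2, & u_{12}u_{21}-v_{12}v_{21}&=0,\\
    u_{12}v_{21}+u_{21}v_{12}&=z+\bar z, & u_{12}v_{21}-u_{21}v_{12}&=z-\bar z.
\end{align*}
So $A^{(0)}$ is generated by $s$, $z+\bar z$ and the quadratic monomials in $r_1,r_2,z-\bar z$. This means that $A^{(0)}=R^+[s]$, and the claim follows from $s\in R^-$.
\end{proof}

It remains to count dimensions. The functions $r_i$ and $w_i$ have degree $2$, and $\Omega$ has degree $5$. Hence
\[
    \sum_{j\in\Z}\Hilb_{R^{(j)}}(t)=\frac1{(1-t^2)^2}\sum_{m,n\in\Z}t^{2|m|+2|n|+5|m+n|}.
\]
The exponent is linear on the six unimodular cones bounded by the rays through $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. So the last sum equals
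\begin{multline*}
    1+\frac{2t^4}{1-t^4}+\frac{4t^7}{1-t^7}
    +\frac{4t^{11}}{(1-t^4)(1-t^7)}+\frac{2t^{14}}{(1-t^7)^2}\\
    =\frac{1+t^4+2t^7-2t^{11}-t^{14}-t^{18}}{(1-t^4)(1-t^7)^2},
\end{multline*}
and we obtain the first term of \eqref{eq:Series}. By Lemmas \ref{lem:Charged} and \ref{lem:Neutral}, we must subtract the Hilbert series of $R^-/sR^+$. The algebra $R^{(0)}$ is free over $\C[r_1,r_2,z+\bar z]$ with basis $1,z-\bar z$. Therefore
\[
    \Hilb_{R^-}(t)-t^2\Hilb_{R^+}(t)
    =\frac{2t^2+t^4+t^8}{(1-t^4)^3}-t^2\,\frac{1+t^4+2t^6}{(1-t^4)^3}
    =\frac{t^2}{(1-t^2)(1-t^4)}.
\]
This proves \eqref{eq:Series}. The pole at $t=1$ has order $d=4$. The first term of \eqref{eq:Series} satisfies \eqref{eq:Functional}, and hence $(\mathrm S_2)$. The subtracted term is $\frac18(1-t)^{-2}+O(1)$ near $t=1$. Thus $\gamma_3-\gamma_2=1/8$.

The last sentence of Theorem \ref{thm:Counter} follows from Lemma \ref{lem:Surface} and Proposition \ref{prop:Normalization}, as $d$ is always even.


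\section{Application to the individual constraints}
\label{sec:Constraints}

Multiplying the example by orbifolds moves the failure of $(\mathrm S_2)$ to any later constraint. We use the series $y=x^2/(1-x)$ of \cite{HHS}.

\begin{proof}[Proof of Corollary \ref{cor:EachConstraint}]
The first claim follows from Proposition \ref{prop:Normalization} and Theorem \ref{thm:Criterion}. For $\varphi=\sum_i\gamma_ix^i$, let $\Lambda_m(\varphi)$ be the coefficient of $x^{2m-1}$ in $(1-x)^{m-1}\varphi$. As observed in \cite[Section 2]{HHS}, the constraint \eqref{Sm} says that $\Lambda_m(\varphi)=0$. Note that $\Lambda_m(y^i\varphi)$ equals $\Lambda_{m-i}(\varphi)$ for $i<m$ and vanishes for $i\ge m$.

Let $\varphi$ be formed from the Laurent coefficients of \eqref{eq:Series}, so that $\Lambda_1(\varphi)=0$ and $\Lambda_2(\varphi)\ne0$. By Molien's formula, the corresponding series for $\{\pm1\}$ acting on $\C$ is
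\[
    \theta=\frac12\Big(1+\frac{x^2}{(2-x)^2}\Big)=\frac12\Big(1+\frac{y}{y+4}\Big).
\]
For $m\ge2$ we get $\Lambda_m\big((2\theta-1)^{m-2}\varphi\big)=4^{2-m}\Lambda_2(\varphi)\ne0$. Hence $\Lambda_m(\theta^i\varphi)\ne0$ for some $i\le m-2$. This says that the representation of $K\times\{\pm1\}^i$ on $V\oplus\C^i$ violates \eqref{Sm}.
\end{proof}


\section{Calculations for $\SU_5$}
\label{sec:SU5}

Here we prove Theorem \ref{thm:SU5}. Let $G=\SL_5(\C)$, and write the points of the $30$-dimensional module $V$ as $v=(\alpha_1,\alpha_2,u_1,u_2)$, with skew forms $\alpha_i$ on $\C^5$ and vectors $u_i\in\C^5$. This representation is well known in supersymmetric gauge theory. Ter Veldhuis \cite{terVeldhuis} discovered that the K\"ahler metric of its quotient has an $\SU_2$ of symmetries that do not come from $V$. The function $\psi$ below is a Hamiltonian of the complexified symmetry. What we add is that $\psi$ is integral over $A$.

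\subsection{The representation is $0$-large}

By \cite{Kraft,BorhoKraft}, $\mathfrak{sl}_5\smallsetminus\{0\}$ is the union of irreducible sheets $\mathcal S_\nu$, indexed by the partitions $\nu\ne(1^5)$ of $5$. Let $O_\nu$ be the nilpotent orbit of Jordan type $\nu$. Then $\dim\mathcal S_\nu=\dim O_\nu+\nu_1-1$, and $O_\nu$ lies in the closure of $\C^\times G\xi$ for every $\xi\in\mathcal S_\nu$. So $\rk_V\xi$ is at least the rank $\rho_\nu$ on $V$ of an element of $O_\nu$. The kernel of such an element on $\Lambda^2(\C^5)^*$ has dimension $\sum_i\lfloor\nu_i/2\rfloor+\sum_{i<k}\min(\nu_i,\nu_k)$. This gives the table
\[
\begin{array}{c|cccccc}
    \nu & (2,1,1,1) & (2,2,1) & (3,1,1) & (3,2) & (4,1) & (5)\\ \hline
    \dim\mathcal S_\nu & 9 & 13 & 16 & 18 & 21 & 24\\
    \rho_\nu & 8 & 12 & 16 & 18 & 20 & 24
\end{array}
\]
A general element of $\mathcal S_\nu$ is a general traceless semisimple matrix whose eigenvalue multiplicities form the transpose of $\nu$. Since $5$ is odd, no eigenvalue and no sum of two eigenvalues vanishes, so it acts invertibly on $V$. The elements of $\mathcal S_\nu$ of a given rank $\rho<30$ therefore form a set which, if nonempty, has dimension at most $\dim\mathcal S_\nu-1\le\rho_\nu\le\rho$. By \eqref{eq:Modular}, $V$ is $0$-modular.

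In particular the general isotropy group is finite. As $G$ is semisimple, the general orbit is closed by Popov's stability criterion \cite{Popov}. Thus $V$ is $0$-large and $d=12$.

\subsection{The algebra $A$ is not normal}

Let $e_1,\dots,e_5$ be the standard basis, and write $e^{ik}=e^i\wedge e^k$ for the products of the dual basis. For a skew form $\alpha$, define $\kappa(\alpha)\in\C^5$ by
\[
    \phi(\kappa(\alpha))\;e^1\wedge\dots\wedge e^5=\tfrac12\,\phi\wedge\alpha\wedge\alpha,
    \qquad\phi\in(\C^5)^*.
\]
This vector lies in the kernel of $\alpha$. For $i=1,2$ we have the invariants
\[
    f_i=\alpha_i(u_1,u_2),\qquad
    f_{2+i}=\alpha_2(\kappa(\alpha_1),u_i),\qquad
    f_{4+i}=\alpha_1(\kappa(\alpha_2),u_i).
\]
They are algebraically independent. Indeed, for $\alpha_1=e^{12}+e^{34}$ and $\alpha_2=e^{23}+e^{45}$, the last four are up to sign the fourth and second coordinates of $u_1$ and $u_2$. One can then vary $f_1$ and $f_2$ independently through the first and fifth coordinates of $u_1$.

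Let $N'$ be the closure of the part of $N_W$ over $V_{(0)}$. That part is a vector bundle of rank $6$, so
\[
    V\times\C^6\to N',\qquad (v,c)\mapsto(v,v^*),\quad v^*=\sum_{i=1}^6c_i\,df_i(v),
\]
is birational. It is equivariant for the trivial action on $\C^6$. The general orbit in $N'$ is closed of dimension $24$. Hence $N'\git G$ has dimension $12$ and function field $\C(N')^G$. It contains the image of a dense subset of $M_0$, so it equals $\Spec A$. Consequently
\[
    \psi:=c_2f_1
\]
belongs to the fraction field of $A$.

\begin{lemma}
The function $\psi$ is integral over $A$.
\end{lemma}

\begin{proof}
Let $\beta\in\Lambda^2\C^5$ be the component of $v^*$ dual to $\alpha_2$. If $\alpha_2=\sum_{i<k}a_{ik}e^{ik}$, then $\beta_{ik}$ is the derivative with respect to $a_{ik}$ of
\begin{equation}
\label{eq:Potential}
    c_2\,\alpha_2(u_1,u_2)+\alpha_2(\kappa(\alpha_1),p)+\alpha_1(\kappa(\alpha_2),q),
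\end{equation}
where $p=c_3u_1+c_4u_2$ and $q=c_5u_1+c_6u_2$. We claim that
\begin{equation}
\label{eq:Integral}
    \psi^2-\langle\alpha_1,\beta\rangle\,\psi
    +\langle\tfrac12\alpha_1\wedge\alpha_1,\tfrac12\beta\wedge\beta\rangle=0.
\end{equation}
The coefficients are invariant polynomials on $V\oplus V^*$, so this will prove the lemma.

It suffices to check \eqref{eq:Integral} at a general point. After acting by $G$, we may assume that $\alpha_1=e^{12}+e^{34}$ and $q\in e_1+\C e_5$. Then $\kappa(\alpha_1)=e_5$, so the second term of \eqref{eq:Potential} involves only the $a_{i5}$. The third term is $a_{13}a_{45}-a_{14}a_{35}+a_{15}a_{34}$. Hence $\beta_{12}$, $\beta_{23}$ and $\beta_{24}$ are the corresponding coordinates of $c_2\,u_1\wedge u_2$. Since $q$ divides $u_1\wedge u_2$, the coordinates $23$, $24$ and $34$ of $u_1\wedge u_2$ vanish, and its coordinate $12$ is $f_1$. Thus $\beta_{12}=\psi$ and $\beta_{23}=\beta_{24}=0$. The two pairings in \eqref{eq:Integral} are $\beta_{12}+\beta_{34}$ and
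\[
    \beta_{12}\beta_{34}-\beta_{13}\beta_{24}+\beta_{14}\beta_{23}=\beta_{12}\beta_{34},
\]
which proves the claim.
\end{proof}

\begin{lemma}
The function $\psi$ does not belong to $A$.
\end{lemma}

\begin{proof}
Scaling $v$ and $v^*$ separately gives $A$ a bigrading, and $\psi$ has bidegree $(1,1)$. If $\psi\in A$, then $\psi=v^*(Xv)$ for a $G$-endomorphism $X$ of $V$. Regard $X$ as a linear vector field. Comparing the coefficients of the $c_i$, we find $Xf_2=f_1$ and $Xf_5=0$.

By Schur's lemma, $X$ acts by linear substitutions on $(\alpha_1,\alpha_2)$ and on $(u_1,u_2)$. The equation $Xf_2=f_1$ forces $\alpha_1$ to occur in $X\alpha_2$ with coefficient $1$. The part of $Xf_5$ that is quadratic in $\alpha_1$ is then
\[
    \frac{d}{d\tau}\Big|_{\tau=0}\alpha_1\big(\kappa(\alpha_2+\tau\alpha_1),u_1\big)=-f_3.
\]
Here we used the coefficient of $\tau^2$ in the identity $(\alpha_2+\tau\alpha_1)\big(\kappa(\alpha_2+\tau\alpha_1),u_1\big)=0$. As $f_3\ne0$, this contradicts $Xf_5=0$.
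\end{proof}

So $A$ is not normal, and Theorem \ref{thm:SU5} follows from Corollary \ref{cor:Equivalent}. We have not computed the Hilbert series of this example. By Theorem \ref{thm:Criterion} it violates one of $(\mathrm S_2),\dots,(\mathrm S_7)$.


\end{document}
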